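\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Bounds on Effects at a Distance]{Sharp Bounds on the Effect of Distant Changes for the Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A change to the initial velocity of an ideal fluid is felt everywhere at once. For flows with bounded vorticity, Cozzi and Kelliher bounded this effect in a weighted $L^\infty$ norm and asked whether the same can be done outside an obstacle. We show that it can, and we determine the optimal range of weights in the whole space and in an exterior domain. Up to a change of frame, the estimate also holds for velocities growing like $|x|^\beta$ for any $\beta<1$, which gives global well-posedness in the plane for such velocities. Finally, we find the rate at which the effect of a distant change decays, on a time interval independent of the distance, and show that it is sharp in the plane.
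\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Theorem}

An ideal incompressible fluid in a domain $\Omega\subseteq\R^d$, $d\ge2$, obeys the Euler equations
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u=-\nabla\Pi,\qquad \dv u=0,\qquad u\cdot n|_{\partial\Omega}=0,\qquad u|_{t=0}=u^0.
\end{equation}
We write $\omega=\nabla u-(\nabla u)^T$ for the vorticity. Planar flows with bounded, decaying vorticity exist globally and are unique by Yudovich's theorem \cite{Yud}. Serfati \cite{Serfati} replaced decay by boundedness of the velocity (see also \cite{TTY}), and his theorem was extended to the exterior of an obstacle in \cite{AKLN}. Velocities growing like $|x|^\beta$ were treated for $\beta<1/2$ in \cite{CK2}, locally in time, and in \cite{CobbKoch}, globally. Faster growth has been handled under additional assumptions of integrability \cite{BMP}, symmetry \cite{EJ}, or Lipschitz regularity \cite{CW}.

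We ask how much the velocity near a point $z$ can be altered by changing the initial data far from $z$. A short calculation shows what to expect. Let $E$ be the fundamental solution of the Laplacian, and let $u_1,u_2$ be solutions whose initial data agree on the ball $B_R(z)$. At time zero their accelerations near $z$ differ by
\[
\int_{|y-z|>R}\nabla^3E(x-y):(u_1^0\otimes u_1^0-u_2^0\otimes u_2^0)(y)\,dy.
\]
For bounded velocities this is $O(R^{-1})$, and it is constant in $x$ up to $O(R^{-2})$. A uniform acceleration only translates a flow. So one hopes for stability with the weight
\[
g_z(x)=\jb{x-z}^{-\alpha},\qquad \jb{x}=(1+|x|^2)^{1/2},
\]
up to and including $\alpha=1$, and up to $\alpha=2$ if translations are factored out.

The first result of this kind is due to Cozzi and Kelliher \cite{CK1}. Let $\mu(s)=s(1-\log s)$ and $\eps_0=\norm{g_z(u_1^0-u_2^0)}_{L^\infty}$. Let $M\ge 1$ bound the vorticities in $L^\infty$ and the velocities in $L^p\cap L^\infty(\R^d)$. They proved that for $\alpha<1+d/p$,
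\begin{equation}\label{old}
\norm{g_z(u_1-u_2)(t)}_{L^\infty}\le M\mu\Big(\min\Big\{C\frac{\eps_0}{M}+CMt\,\mu\big((\eps_0/M)^{e^{-CMt}}\big),1\Big\}\Big).
\end{equation}
Their proof is paradifferential, following \cite{Vishik,TTY}, and they left the exterior domain as an open problem. In \cite{CK2} they obtained a similar bound by Lagrangian methods, again only for bounded velocities, and asked whether growing velocities are less stable. Cobb and Koch \cite{CobbKoch} then proved H\"older stability in $L^2$-based Morrey norms for $\beta<\alpha<1-\beta$, assuming only averaged growth of order $\beta<1/2$. They suggested that the restriction $\beta<1/2$ is not optimal.

We consider four settings. In each, $u_1$ and $u_2$ are solutions on $[0,T]$ with bounded vorticity. The notion of solution, the Serfati identity, and the fixed mollifier $\phi$ are specified in Section \ref{prelim}. An \emph{exterior domain} is the complement in $\R^2$ of a compact, connected, simply connected obstacle with smooth boundary.
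\begin{enumerate}
\item[(A)] $\Omega=\R^d$, the velocities lie in $L^p\cap L^\infty$ with $1\le p\le\infty$, the pressures are $\sum R_kR_l(u_j^ku_j^l)\in BMO$, and $0\le\alpha\le1+d/p$.
\item[(B)] $\Omega$ is an exterior domain, the velocities lie in $L^p\cap L^\infty$ with $1\le p\le\infty$, and $0\le\alpha\le\min\{1+2/p,2\}$.
\item[(C)] $\Omega=\R^d$, the velocities are $O(\jb{x}^\beta)$ with $0<\beta<1/2$ and satisfy the Serfati identity, and $\beta\le\alpha\le1-\beta$.
\item[(D)] $\Omega=\R^d$, the velocities are $O(\jb{x}^\beta)$ with $0\le\beta<1$, the average $\phi*(u_1-u_2)(t,z)$ does not depend on $t$, and $\beta\le\alpha\le2-\beta$.
\end{enumerate}
In (A) and (B) we set $\beta=0$ and $\norm{u}_X=\norm{u}_{L^p}+\norm{u}_{L^\infty}$. In (C) and (D) we set $\norm{u}_X=\norm{\jb{\cdot-z}^{-\beta}u}_{L^\infty}$. Our main result is the following.

\begin{thm}\label{main}
In any of the settings {\rm(A)--(D)}, let $M>0$ satisfy
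\[
\sup_{0\le t\le T}\sum_{j=1}^2\big(\norm{u_j(t)}_X+\norm{\omega_j(t)}_{L^\infty}\big)\le M,
\]
and let $\eps_0=\norm{g_z(u_1^0-u_2^0)}_{L^\infty}$. Then for $0\le t\le T$,
\begin{equation}\label{mainbound}
\norm{g_z(u_1-u_2)(t)}_{L^\infty}\le CM\,\mu\big((\eps_0/M)^{e^{-CMt}}\big).
\end{equation}
The constant $C$ depends only on $d$, $p$, $\alpha$, $\beta$ and $\Omega$.
\end{thm}

Case (A) extends \eqref{old} to the endpoint and saves a logarithm. Case (B) solves the open problem of \cite{CK1}. Case (C) answers the question of \cite{CK2}, with both endpoints included.

\begin{remark}\label{frame}
Case (D) assumes nothing about the pressure, and its condition on the average only fixes a frame. If $u_1$ is a solution and $h\in C^1$ satisfies $h(0)=h'(0)=0$, then
\begin{equation}\label{galileo}
v(t,x)=u_1(t,x-h(t))+h'(t)
\end{equation}
is a solution with the same initial data. Let $h$ solve
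\[
h'=\phi*u_2(t,z)-\phi*u_1(t,z-h)+\phi*(u_1^0-u_2^0)(z),\qquad h(0)=0.
\]
The right side is locally Lipschitz and sublinear in $h$, so $h$ exists on $[0,T]$. The pair $v,u_2$ then satisfies (D).
\end{remark}

\begin{remark}
In (A), the exponent can be made to depend on the vorticity alone. Let $\Gamma\le M$ bound $\norm{\omega_1}_{L^\infty}+\norm{\omega_2}_{L^\infty}$, and put $\Lambda=M/\Gamma$. Applying Theorem \ref{main} to $u_j(t,z+\Lambda x)/\Lambda$ replaces the right side of \eqref{mainbound} by $CM\mu\big(\min\{1,\Lambda^\alpha\eps_0/M\}^{e^{-C\Gamma t}}\big)$.
\end{remark}

In the plane, case (D) leads to well-posedness for every sublinear power.

\begin{cor}\label{wp}
Let $0\le\beta<1$, and let $u^0$ be a divergence-free field on $\R^2$ with bounded vorticity and $u^0=O(\jb{x}^\beta)$. Then there is a global solution with initial velocity $u^0$ that has bounded vorticity and is $O(\jb{x}^\beta)$, locally uniformly in time. It is unique in this class up to the transformations \eqref{galileo}.
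\end{cor}

Uniqueness fails for $\beta=1$, as the irrotational solution $u=t(x_1,-x_2)$ shows.

We return to data that agree on $B_R(z)$. The bound \eqref{old} gives a decay rate below $R^{-(1+d/p)}$, with an exponent that deteriorates as soon as $t>0$. For a time independent of $R$, there is in fact no deterioration, and the rate is faster when $1<p<\infty$.

\begin{thm}\label{distant}
Let $u_1$, $u_2$ and $M$ be as in case {\rm(A)}, and set $\gamma=1+2d/\max\{p,2\}$. Suppose that $u_1^0=u_2^0$ on $B_R(z)$, where $R\ge2$. Then there is $h\in C^2$ with $h(0)=h'(0)=0$ and $|h''|\le CM^2R^{-\gamma}$ such that, for $t\le\min\{T,c/M\}$,
\begin{align}
|u_2(t,z)-u_1(t,z-h(t))-h'(t)|&\le CMR^{-\gamma-1/2},\label{transl}\\
|(u_1-u_2)(t,z)|&\le CMR^{-\gamma}\log R.\label{rate}
\end{align}
The constants $c,C>0$ depend only on $d$ and $p$.
\end{thm}

The next theorem shows that the range of weights, the loss of exponent in \eqref{mainbound}, and the rate \eqref{rate} cannot be improved.

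\begin{thm}\label{sharp}
In each case below there are $M_0,t_0,c>0$ such that, for every $t\in(0,t_0]$, there is a family of pairs of solutions on $[0,t_0]$ with $M=M_0$ and the stated property.
\begin{enumerate}
\item[(i)] Take any of the settings {\rm(A)--(D)}, with $p>1$ in {\rm(B)}, but let $\alpha$ exceed its upper limit. Then $\eps_0\to0$ and $\norm{g_z(u_1-u_2)(t)}_{L^\infty}\ge ct\,\eps_0^\theta>0$, where $\theta<1$ does not depend on $t$. In {\rm(B)} the point $z$ varies with the pair.
\item[(ii)] In {\rm(A)} with $d=2$, we have $\eps_0\to0$ and $\norm{g_z(u_1-u_2)(t)}_{L^\infty}\ge\eps_0^{1-t/6}>0$.
\item[(iii)] In {\rm(A)} with $d=2$, for every large $R$ there is a pair with $u_1^0=u_2^0$ on $B_R(z)$ and $|(u_1-u_2)(t,z)|\ge ct^2R^{-\gamma}\log R$.
\end{enumerate}
\end{thm}

Our proof of Theorem \ref{main} uses neither energy estimates nor paradifferential calculus. Following Serfati, we split the velocity into a local Biot--Savart integral and a remainder driven by the far field. For the local part, we write $\omega_1-\omega_2$ as the curl of a bounded field $m$, which we transport as a $1$-form, as in Weber's classical formula \cite{Weber}. The transporting velocity is a regularization of $u_1$ at the scale $\eps_0$, so its gradient is $O(\log(1/\eps_0))$. Recovering the velocity from $m$ costs one logarithm, which is no more than the transport already costs, and a linear Gronwall inequality closes the argument.

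The role of accelerating frames was clarified in \cite{Kell}, and fixing the frame at a point is an idea used in \cite{CW}. Theorem \ref{sharp}(i) rests on the mechanism behind the instantaneous spreading of localized flows (see \cite{BV}). Parts (ii) and (iii) use the singular flow of Bahouri and Chemin \cite{BC}.

Two questions about large times remain open. We do not know whether the exponent in \eqref{mainbound} must decay exponentially as $t\to\infty$, nor whether the restriction $t\le c/M$ in Theorem \ref{distant} is necessary.

\section{Definitions and Preliminary Lemmas}\label{prelim}

Fix a radial $a\in C_c^\infty(B_1(0))$ with $0\le a\le1$ and $a=1$ on $B_{1/2}(0)$, and set $a_\lambda=a(\cdot/\lambda)$. Repeated indices are summed. We identify vector fields with $1$-forms, so that $\omega=du$, and we write $\iota$ for the interior product.

A \emph{solution} in $\R^d$ is a continuous, divergence-free field $u$ on $[0,T]\times\R^d$ such that
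\begin{equation}\label{weak}
\int(u(t)-u^0)\cdot\Phi=\int_0^t\!\!\int(u\otimes u):\nabla\Phi
\end{equation}
for all divergence-free $\Phi\in C_c^\infty(\R^d)$. If $\omega$ is bounded, then $u\cdot\nabla u=\iota_u\omega+\nabla|u|^2/2$, and so
\begin{equation}\label{vort}
\partial_t\omega+d\,\iota_u\omega=0
\end{equation}
in the sense of distributions.

Define $\phi_\lambda=-\nabla a_\lambda\cdot\nabla E$ and $\phi=\phi_1$. These are smooth radial functions of integral one, and $\nabla E*\phi_\lambda=(1-a_\lambda)\nabla E$. The local Biot--Savart operator and its remainder are
\[
(\B_\lambda\omega)^j=(a_\lambda\partial_kE)*(\partial_ku^j-\partial_ju^k),\qquad P_\lambda u=u-\B_\lambda\omega.
\]
Since $a_\lambda\nabla E$ is a gradient and $\dv u=0$, we have $P_\lambda u=\phi_\lambda*u$. The \emph{Serfati identity} is the statement that for all $\lambda>0$,
\begin{equation}\label{serfati}
P_\lambda u(t,x)-P_\lambda u^0(x)=\int_0^t\!\!\int_\Omega\kappa_\lambda(x,y):(u\otimes u)(s,y)\,dy\,ds.
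\end{equation}
Here $\kappa_\lambda(x,y)=\kappa_\lambda(x-y)$, with
\[
(\kappa_\lambda)^j_{kl}=\partial_k\partial_l\big((1-a_\lambda)\partial_jE\big)-\delta_{jk}\partial_l\phi_\lambda.
\]
This kernel equals $\nabla^3E$ outside $B_\lambda(0)$, and
\begin{equation}\label{kappa}
|\nabla^n\kappa_\lambda(x)|\le C(\lambda+|x|)^{-d-1-n},\qquad n=0,1.
\end{equation}
When $d=2$, \eqref{serfati} is the identity used in \cite{AKLN,CK2}. It holds in (A), as one sees by convolving \eqref{euler} with $\phi_\lambda$ and using $H^1$--$BMO$ duality for the pressure. The same computation shows that the weak solutions of \cite{CK1} have continuous representatives, because $\norm{u-\phi_\lambda*u}_{L^\infty}\le C\lambda\norm{\omega}_{L^\infty}$.

In an exterior domain, let $G$ be the Dirichlet Green function, let $K=\nabla_x^\perp G$, and regard $\omega$ as a scalar. We use only $\lambda=1$, and set
\[
\B_1\omega(x)=\int_\Omega a(x-y)K(x,y)\omega(y)\,dy,\qquad
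\kappa_1(x,y)=-\nabla_y\nabla_y^\perp\big[(1-a(x-y))K(x,y)\big].
\]
A \emph{solution} is a Serfati solution as defined in \cite{AKLN}. It is continuous, divergence-free and tangent to $\partial\Omega$, and by definition it satisfies \eqref{vort} and \eqref{serfati}, with $P_1u=u-\B_1\omega$. It is proved in \cite{AKLN} that such a solution exists globally and is unique whenever $u^0$ and $\omega^0$ are bounded.

\begin{lem}\label{ext}
In an exterior domain, $K(x,y)=0$ for $y\in\partial\Omega$. For $|x-y|\le1$ we have $|K|\le C|x-y|^{-1}$ and $|\nabla_yK|\le C|x-y|^{-2}$. For all $x,y\in\Omega$,
\begin{equation}\label{kappaext}
|\kappa_1(x,y)|\le C\jb{x-y}^{-3}+C\jb{x}^{-2}\jb{y}^{-3}.
\end{equation}
\end{lem}

\begin{proof}
Let $\T$ map $\Omega$ conformally onto $\{|\zeta|>1\}$, fixing infinity. It is smooth up to the boundary and has a Laurent expansion at infinity. Hence it is bi-Lipschitz, $|\T(y)|$ is comparable to $\jb{y}$, and $|\T''(y)|\le C\jb{y}^{-3}$. Put $\zeta=\T(x)$, $\eta=\T(y)$ and $\eta^*=1/\bar\eta$. Up to a constant factor and complex conjugation, $K(x,y)$ equals
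\begin{equation}\label{Kformula}
\T'(x)\Big(\frac1{\zeta-\eta}-\frac1{\zeta-\eta^*}\Big),
\end{equation}
which vanishes when $|\eta|=1$.

The first term and its first two derivatives in $y$ are bounded by constant multiples of $|x-y|^{-1}$, $|x-y|^{-2}$ and $|x-y|^{-3}+\jb{y}^{-3}|x-y|^{-2}$. The last expression is at most the right side of \eqref{kappaext} when $|x-y|\ge1/2$, as one sees by separating the cases $|x-y|\le2\jb{y}$ and $|x-y|>2\jb{y}$.

For the second term, we have $|\zeta-\eta^*|\ge|\zeta-\eta|/|\eta|$ and $|\zeta-\eta^*|\ge|\zeta|-1/|\eta|$. These give $|\zeta-\eta^*|\ge c\jb{x}\min\{1,|x-y|\}$. Also $|\nabla_y^n\eta^*|\le C\jb{y}^{-1-n}$ for $n=1,2$. The stated bounds follow from the chain rule. The terms of $\kappa_1$ in which $a$ is differentiated are bounded and supported in $1/2\le|x-y|\le1$.
\end{proof}

In $\R^d$, differences of the Serfati identity hold for every solution with sublinear power growth.

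\begin{lem}\label{renorm}
Let $u=O(\jb{x}^\beta)$ be a solution in $\R^d$, with $\beta<1$. For all $x,z\in\R^d$ and $\lambda>0$,
\[
\frac{d}{dt}\big[P_\lambda u(t,x)-P_1u(t,z)\big]=\int\big[\kappa_\lambda(x-y)-\kappa_1(z-y)\big]:(u\otimes u)(t,y)\,dy.
\]
\end{lem}

\begin{proof}
Let $f=\phi_\lambda(x-\cdot)-\phi(z-\cdot)$ and $\Psi=E*f$. Since $\int f=0$, we have $\nabla^n\Psi=O(|y|^{1-d-n})$ for $n\ge1$. Fix $j$. The fields
\[
\Phi_N^k=\partial_l\big[a_N(\delta_{jk}\partial_l\Psi-\delta_{jl}\partial_k\Psi)\big]
\]
are divergence-free and compactly supported. As $N\to\infty$ they converge to $\Phi=fe_j-\nabla\partial_j\Psi$, with $|\Phi_N|\le C\jb{y}^{-d-1}$ and $|\nabla\Phi_N|\le C\jb{y}^{-d-2}$. Since $\beta<1$, dominated convergence gives \eqref{weak} for $\Phi$. The same cutoff shows that $\int u\cdot\nabla\partial_j\Psi=0$, so $\int u\cdot\Phi=\int u^jf$. Finally, $\partial_l\Phi^k(y)=(\kappa_\lambda)^j_{kl}(x-y)-(\kappa_1)^j_{kl}(z-y)$.
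\end{proof}

From now on, $0<\ell\le1/e$ and $L=\log(1/\ell)$. The next lemma bounds the local velocity by any primitive of the vorticity.

\begin{lem}\label{flat}
Let $\sigma=dm$ in $\Omega$, where $\sigma$ is bounded and $m$ is locally bounded on $\overline\Omega$. Then
\[
|\B_\lambda\sigma(x)|\le C\ell\lambda\norm{\sigma}_{L^\infty}+CL\norm{m}_{L^\infty(\Omega\cap B_\lambda(x))}.
\]
\end{lem}

\begin{proof}
Write $a_\lambda=a_{\ell\lambda}+(a_\lambda-a_{\ell\lambda})$. The first piece contributes at most $C\ell\lambda\norm{\sigma}_{L^\infty}$. The kernel of the second piece is smooth, vanishes for $y\in\partial\Omega$, and is supported in $\ell\lambda/2\le|x-y|\le\lambda$. Its gradient in $y$ is at most $C|x-y|^{-d}$, and so has $L^1$ norm at most $CL$. We integrate by parts to conclude.
\end{proof}

We will use the length scale $\lambda(x)=\jb{x-z}^\beta$, which is $1$ in an exterior domain. Since $|\nabla\lambda|\le\beta<1$, it is comparable to $\lambda(x)$ on $B_{\lambda(x)}(x)$.

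\begin{lem}\label{smooth}
Let $u$ be a solution with $|u|\le A\lambda$ and $|\omega|\le A$. There is a field $\bar u$, continuous in $t$, smooth in $x$ and tangent to $\partial\Omega$, with $|\bar u-u|\le CA\ell L\lambda$ and $|\nabla\bar u|\le CAL$.
\end{lem}

\begin{proof}
We have the log-Lipschitz bound
\begin{equation}\label{LL}
|u(x)-u(y)|\le CA|x-y|\log\big(e\lambda(x)/|x-y|\big),\qquad |x-y|\le\lambda(x).
\end{equation}
In $\R^d$ this follows in the usual way from $u=\B_r\omega+\phi_r*u$ with $r=\lambda(x)$. In an exterior domain it is proved in \cite{AKLN}. In that case we extend $u$ to $\R^2$ by reflection across $\partial\Omega$ and a cutoff, which preserves \eqref{LL}.

Set $\tilde u(x)=(\phi_{\ell\lambda(x)}*u)(x)$. The $x$-gradient of the kernel has integral zero and is $O((\ell\lambda)^{-d-1})$. So \eqref{LL} gives both bounds for $\tilde u$, and in $\R^d$ we take $\bar u=\tilde u$.

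In an exterior domain, let $\rho$ be the distance to $\partial\Omega$, which is smooth for $\rho\le c_0$. Since $u$ is tangent to the boundary, $|\tilde u\cdot\nabla\rho|\le CA\ell L$ where $\rho\le c_0\ell$. Hence
\[
\bar u=\tilde u-a\big(\rho e_1/(c_0\ell)\big)(\tilde u\cdot\nabla\rho)\nabla\rho
\]
is tangent to $\partial\Omega$ and satisfies the same bounds.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with an estimate for a general weight, which will also give Theorem \ref{distant}. We write $Pw(t,x)=P_{\lambda(x)}w(t,x)$.

\begin{prop}\label{key}
Let $u_1,u_2$ be solutions with $|u_j|\le A\lambda$ and $|\omega_j|\le A$, and let $w=u_1-u_2$. Let $H$ be a locally Lipschitz function on $\R^d$ with
\[
H\ge\ell\lambda,\qquad|\nabla H|\le AH/\lambda,\qquad|w^0|\le AH.
\]
Set $W(t)=\norm{w(t)/H}_{L^\infty}$, and suppose that
\begin{equation}\label{far}
|Pw(t,x)-Pw(0,x)|\le ALH(x)\int_0^t(1+W(s))\,ds.
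\end{equation}
Then $W(t)\le CLe^{CLt}$, where $C$ depends only on $A$, $d$, $\beta$ and $\Omega$.
\end{prop}

\begin{proof}
Note that $W\le2A/\ell<\infty$. Let $\bar u$ be given by Lemma \ref{smooth} for $u_1$, and let $\sigma=\omega_1-\omega_2$. Since $d\sigma=0$, the Lie derivative of $\sigma$ is $\mathcal L_{\bar u}\sigma=d\,\iota_{\bar u}\sigma$. Subtracting the two equations \eqref{vort} therefore gives
\begin{equation}\label{lie}
\partial_t\sigma+\mathcal L_{\bar u}\sigma=dQ,\qquad Q=\iota_{\bar u-u_1}\sigma-\iota_w\omega_2.
\end{equation}
By Lemma \ref{smooth},
\[
|Q|\le C(\ell L\lambda+|w|)\le C(L+W)H.
\]

Let $X_{t,s}$ be the flow of $\bar u$, taking the position at time $t$ to the position at time $s$. It is a smooth diffeomorphism of $\overline\Omega$, and $|\nabla X_{t,s}|\le e^{CL|t-s|}$. Since $|\bar u|\le C\lambda$ and $|\nabla H|\le AH/\lambda$, we also have $H\circ X_{t,s}\le e^{C|t-s|}H$.

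We test \eqref{lie} against smooth, compactly supported forms carried by this flow. Because pullback commutes with $d$, this yields
\[
\sigma(t)=dm(t),\qquad m(t)=X_{t,0}^*w^0+\int_0^tX_{t,s}^*Q(s)\,ds.
\]
The bounds above give
\[
\norm{m(t)/H}_{L^\infty}\le Ce^{CLt}+C\int_0^te^{CL(t-s)}W(s)\,ds.
\]

On $B_{\lambda(x)}(x)$ we have $H\le CH(x)$. Lemma \ref{flat} thus shows that
\[
|\B_{\lambda(x)}\sigma(t,x)|\le CL\big(1+\norm{m(t)/H}_{L^\infty}\big)H(x).
\]
At $t=0$ this implies $|Pw(0,x)|\le CLH(x)$. Inserting these bounds and \eqref{far} into $w=\B_\lambda\sigma+Pw$, we obtain
\[
W(t)\le CLe^{CLt}+CL\int_0^te^{CL(t-s)}W(s)\,ds.
\]
Gronwall's lemma, applied to $e^{-CLt}W(t)$, completes the proof.
\end{proof}

We now prove Theorem \ref{main}. Replacing $u_j$ by $M^{-1}u_j(t/M,x)$, we may assume that $M=1$. Then $S:=|u_1|+|u_2|\le\lambda$, and $\norm{g_zw(t)}_{L^\infty}\le1$ because $\alpha\ge\beta$.

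Let $\eps\in(0,1/e]$ satisfy $\eps\ge\eps_0$, and take
\[
\ell=\eps,\qquad H(x)=\eps\jb{x-z}^\alpha.
\]
All hypotheses of Proposition \ref{key} are clear except \eqref{far}. To verify it, let $F=u_1\otimes u_1-u_2\otimes u_2$, so that
\[
|F|\le WHS\qquad\text{and}\qquad|F|\le\lambda^2.
\]
Fix $x$ and put $r=\jb{x-z}$.

We first treat (A) and (C). By \eqref{serfati} and \eqref{kappa}, it suffices to show that
\begin{equation}\label{I}
I(x):=\int_\Omega(\lambda(x)+|x-y|)^{-d-1}|F(y)|\,dy\le CL(1+W)H(x).
\end{equation}
Let $D=2\eps^{-1/(1-2\beta)}$, and split the integral into three regions.

Where $|y-z|\le2r$, we have $H(y)\le CH(x)$ and $S(y)\le C\lambda(x)$. This region contributes at most $CWH(x)$.

The region $2r<|y-z|\le Dr$ contributes at most
\[
CW\eps\int_{2r<|y-z|\le Dr}|y-z|^{\alpha-d-1}S(y)\,dy\le CW\eps\log D\le CLWH(x).
\]
In (A) we used H\"older's inequality, $\norm{S}_{L^p}\le1$, and $\alpha-d-1\le-d/p'$. In (C) we used $\alpha+\beta\le1$.

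The region $|y-z|>Dr$ contributes at most $C(Dr)^{2\beta-1}\le C\eps\le CH(x)$. This proves \eqref{I}.

In (B), the same argument gives \eqref{I} for every $x\in\R^2$. The second term in \eqref{kappaext} adds at most
\[
C\jb{x}^{-2}I(0)\le CL(1+W)\jb{x}^{-2}H(0).
\]
Since $H(0)\le C\jb{x}^\alpha H(x)$ and $\alpha\le2$, \eqref{far} follows.

In (D), the quantity $P_1w(t,z)$ is constant in time, so Lemma \ref{renorm} gives
\[
\partial_tPw(t,x)=\int\big[\kappa_{\lambda(x)}(x-y)-\kappa_1(z-y)\big]:F(y)\,dy.
\]
Where $|y-z|\le2r$, we estimate the two kernels separately. The first contributes $CWH(x)$ as before. So does the second, because $\int\jb{y}^{\beta-d-1}dy<\infty$.

Where $|y-z|>2r$, both kernels equal $\nabla^3E$, and their difference is at most $Cr|y-z|^{-d-2}$. We split this region at $|y-z|=Dr$, now with $D=2\eps^{-1/(2-2\beta)}$. Using $\alpha+\beta\le2$, we find that it contributes at most
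\[
CW\eps\,r^{\alpha+\beta-1}\log D+Cr^{2\beta-1}D^{2\beta-2}\le CL(1+W)H(x).
\]
So \eqref{far} holds in this case too.

In all four settings, Proposition \ref{key} now gives a constant $C_0$ such that
\begin{equation}\label{onestep}
\norm{g_zw(t)}_{L^\infty}\le C\eps^{1-C_0t}\log(1/\eps).
\end{equation}
If $\eps_0=0$, we let $\eps\to0$ on successive short time intervals and find $w=0$. If $\eps_0>1/e$, then \eqref{mainbound} is trivial. Otherwise we take $\eps=\eps_0$ and set $\tau=1/(4C_0)$.

For $t\le\tau$ we have $1-C_0t\ge e^{-2C_0t}\ge1/2$. So the right side of \eqref{onestep} is at most $C\mu(\eps_0^{e^{-2C_0t}})$.

For $t>\tau$, note that by \eqref{onestep} a bound $\delta\le1$ on $\norm{g_zw}_{L^\infty}$ at any one time gives the bound $C_1\delta^{1/2}$ for the next $\tau$ units of time. Iterating $n=\lceil t/\tau\rceil\le2t/\tau$ times, we obtain
\[
\norm{g_zw(t)}_{L^\infty}\le C_1^2\eps_0^{2^{-n}}\le C_1^2\eps_0^{e^{-Ct}}.
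\]
Since $\mu$ is increasing and $\mu(s)\ge s$ on $[0,1]$, this proves \eqref{mainbound}. \qed

\section{Proof of Corollary \ref{wp}}

Uniqueness follows from Remark \ref{frame} and case (D) of Theorem \ref{main}, with $\alpha=\beta$ and $\eps_0=0$.

For existence, we rescale time so that $\norm{\omega^0}_{L^\infty}\le1$. Take $z=0$, and assume at first that $|u^0|\le\lambda$. Write $u^0=\nabla^\perp\psi^0$ with $\psi^0(0)=0$, and let $u_n^0=\nabla^\perp(a_n\psi^0)$. Then
\[
|u_n^0|\le C\lambda,\qquad\norm{\omega_n^0}_{L^\infty}\le1+Cn^{\beta-1}.
\]
Let $u_n$ be the Yudovich solution with this initial velocity. As in Remark \ref{frame}, we place it in the frame in which $\phi*u_n(t,0)$ is constant.

The estimates used for case (D) give
\[
\int\big|\kappa_{\lambda(x)}(x-y)-\kappa_1(-y)\big|\jb{y}^{2\beta}\,dy\le C\lambda(x).
\]
Also $|\B_\lambda\omega_n|\le C\lambda$. By Lemma \ref{renorm}, the locally bounded function $Y_n(t)=\norm{u_n(t)/\lambda}_{L^\infty}$ therefore satisfies
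\[
Y_n(t)\le C+C\int_0^tY_n(s)^2\,ds.
\]
Hence $Y_n\le C$ on an interval $[0,\tau]$, where $\tau$ depends only on $\beta$.

For each fixed $r>0$, Lemma \ref{renorm} shows that $\phi_r*u_n$ is locally Lipschitz in $(t,x)$, uniformly in $n$. Moreover $|u_n-\phi_r*u_n|\le Cr$. So a subsequence of $u_n$ converges locally uniformly. The limit satisfies \eqref{weak}, $|u|\le C\lambda$ and $\norm{\omega}_{L^\infty}\le1$ on $[0,\tau]$.

It remains to remove the assumption $|u^0|\le\lambda$. For $\Lambda\ge1$, the dilation $u\mapsto u(t,\Lambda x)/\Lambda$ preserves solutions, time, and the size of the vorticity. It multiplies $\norm{u^0/\lambda}_{L^\infty}$ by at most $\Lambda^{\beta-1}$, which tends to zero as $\Lambda\to\infty$. Thus every initial velocity that is $O(\jb{x}^\beta)$ and has $\norm{\omega^0}_{L^\infty}\le1$ gives a solution on the same interval $[0,\tau]$. Restarting at $\tau,2\tau,\dots$ produces a global solution. \qed

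\section{Proof of Theorem \ref{distant}}

We may assume that $M=1$, $z=0$, $t\le1$, and that $R$ is large. Here $\lambda=1$, and we write $\kappa=\kappa_1$. The velocities have norm at most $1$ in $L^{\max\{p,2\}}$. So H\"older's inequality gives, for $r\ge1/2$ and $n=0,1$,
\begin{equation}\label{tail}
\int_{|x-y|\ge r}\jb{x-y}^{-d-1-n}|u_j(y)|^2\,dy\le Cr^{-\gamma-n}.
\end{equation}

Let $\chi=1-a_{R/2}$, and define $h$ by $h(0)=h'(0)=0$ and
\begin{equation}\label{hdef}
h''(t)=-\int\chi(y)\kappa(-y):(u_1\otimes u_1-u_2\otimes u_2)(t,y)\,dy.
\end{equation}
By \eqref{tail}, $|h|+|h'|+|h''|\le CR^{-\gamma}\le1$. Let $v$ be given by \eqref{galileo}, and set $\tilde w=v-u_2$ and $\tilde F=v\otimes v-u_2\otimes u_2$.

We have $\int\kappa=0$. Since $\dv u_1=0$, we also have $\kappa*(e\otimes u_1+u_1\otimes e)=-e\cdot\nabla\phi*u_1$ for any constant vector $e$. It then follows from \eqref{serfati} that
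\begin{equation}\label{Pwt}
\partial_tP\tilde w=\kappa*\tilde F+h''.
\end{equation}

We apply Proposition \ref{key} to $v$ and $u_2$, with
\[
\rho(x)=1+(R-|x|)_+,\qquad H(x)=R^{-1}\jb{x}\rho(x)^{-\gamma},\qquad\ell=R^{-1}(1+R)^{-\gamma}.
\]
We have $H\ge\ell\jb{x}$ and $|\nabla H|\le CH$. Also $|\tilde w^0|\le H$, because $\tilde w^0=0$ on $B_R(0)$ and $H\ge1$ elsewhere. It remains to bound \eqref{Pwt} by $CL(1+W)H$, where $W=\norm{\tilde w/H}_{L^\infty}$.

Suppose first that $|x|\ge R/8$. Then $H(x)\ge\rho(x)^{-\gamma}/8\ge cR^{-\gamma}$, so $|h''|\le CH(x)$. Where $|y-x|\le\rho(x)/2$ we have $H(y)\le CH(x)$, and this region contributes $CWH(x)$ to $\kappa*\tilde F$. By \eqref{tail}, its complement contributes at most $C\rho(x)^{-\gamma}+C|h'|^2\le CH(x)$.

Now suppose that $|x|<R/8$. On $B_{R/2}(0)$ we have $H(y)\le C\ell\jb{y}$. Therefore
\[
|\kappa*((1-\chi)\tilde F)(x)|\le CW\ell\int_{|y|<R/2}\jb{x-y}^{-d-1}\jb{y}\,dy\le CW\ell(\jb{x}+\log R)\le CLWH(x).
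\]
In $\kappa*(\chi\tilde F)$, we replace $v\otimes v$ by $(u_1\otimes u_1)(\cdot-h)$, at a cost of $C|h'|/R\le C\ell$. After adding $h''$, what is left is
\begin{multline*}
\int\big[\chi(y+h)\kappa(x-h-y)-\chi(y)\kappa(-y)\big]:(u_1\otimes u_1)\,dy\\
-\int\chi(y)\big[\kappa(x-y)-\kappa(-y)\big]:(u_2\otimes u_2)\,dy.
\end{multline*}
Both kernels are supported in $|y|\ge R/5$, and by \eqref{kappa} they are at most $C\jb{x}|y|^{-d-2}$. By \eqref{tail}, this expression is at most $C\jb{x}R^{-\gamma-1}\le CH(x)$.

Proposition \ref{key} now gives $|\tilde w(t,0)|\le CL\ell^{1-Ct}$. For $t\le c$ this is at most $CR^{-\gamma-1/2}$, which is \eqref{transl}. Finally, by \eqref{LL},
\[
|(u_1-u_2)(t,0)|\le|\tilde w(t,0)|+|h'|+C\mu(|h|)\le CR^{-\gamma}\log R. \qed
\]

\section{Proof of Theorem \ref{sharp}}

We take $z=0$ except in setting (B). Every solution below has finite energy and compactly supported, bounded vorticity, and satisfies \eqref{serfati}. That identity shows that $Y=\norm{u}_{L^p}+\norm{u}_{L^\infty}$ is locally bounded in time. In two dimensions, where the norms of $\omega$ are conserved, it gives
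\begin{equation}\label{Y}
Y(t)\le C\big(Y(0)+\norm{\omega^0}_{L^p}+\norm{\omega^0}_{L^\infty}\big)+C\int_0^tY(s)^2\,ds.
\end{equation}
By \eqref{kappaext}, this also holds in an exterior domain when $p>1$. It provides a common $M_0$ and $t_0$ for each planar family below.

Let $U=(-\partial_2\varphi,\partial_1\varphi,0,\dots,0)$, where $\varphi\in C_c^\infty(B_1(0))$ is even in each variable and
\[
b:=\int(\partial_2\varphi)^2-\frac1{d-1}\int(\partial_1\varphi)^2\ne0.
\]
Since $E$ is harmonic and radial, $\partial_1^n\partial_k\partial_lE(-e_1)\int U^kU^l=b\,\partial_1^{n+2}E(-e_1)\ne0$. By homogeneity, there is $D\ge3$ such that
\begin{equation}\label{aniso}
\Big|\int\partial_1^n\partial_k\partial_lE(-re_1-y)\,U^kU^l(y)\,dy\Big|\ge cr^{-d-n},\qquad r\ge D,\quad n=1,2.
\end{equation}

\emph{Proof of {\rm(i)}.} For (A) and (C), let $V$ be the local smooth solution \cite{KP} with $V^0=U(\cdot-De_1)$. For (D), take instead $V^0(x)=U(x-De_1)-U(-x-De_1)$, so that $V$ is odd in $x$.

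Near the origin $V^0=0$ and $\partial_tV|_{t=0}=\nabla^3E*(V^0\otimes V^0)$. By \eqref{aniso}, $\partial_tV^1(0,0)\ne0$ in the first case and $\partial_t\partial_1V^1(0,0)\ne0$ in the second.

Put $\nu=d/p$ in (A), and $\nu=-\beta$ in (C) and (D). Let
\[
u_1=0,\qquad u_2(t,x)=R^{-\nu}V(R^{-1-\nu}t,x/R),\qquad R\to\infty.
\]
The vorticities and the norms $\norm{u_2}_X$ are uniformly bounded. For (C) we use here that $|V(s,y)|\le C\min\{1,s+|y|\}$, and for (D) that $|V(s,y)|\le C\min\{1,|y|\}$. In (D), $\phi*u_2(t,0)=0$ by oddness. In all three cases $\eps_0\le CR^{-\alpha-\nu}$.

In (A) and (C) we have $|u_2(t,0)|\ge ctR^{-1-2\nu}$, so we may take $\theta=(1+2\nu)/(\alpha+\nu)$. In (D) we have $|u_2(t,e_1)|\ge ctR^{-2-2\nu}$, so we may take $\theta=(2+2\nu)/(\alpha+\nu)$. In each case $\theta<1$ exactly when $\alpha$ exceeds its upper limit.

In (B), suppose first that $\alpha>1+2/p$. For each $R$, solve in $\Omega$ with the initial velocity $u_2^0(\cdot-z)$ from case (A), and let $z\to\infty$. These solutions are bounded in $L^2$, satisfy \eqref{Y}, and have bounded vorticity. Recentered at $z$, they converge locally uniformly along a subsequence to a finite-energy solution in the plane. By Yudovich's uniqueness theorem the limit is $u_2$, so the lower bound persists for large $z$.

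Suppose next that $\alpha>2$. Let $u_1=0$, and let $u_2$ be a fixed solution with $u_2^0\in C_c^\infty(\Omega)$. Then $u_2=\int K(\cdot,y)\omega_2(y)\,dy$. By \eqref{Kformula}, as $z\to\infty$,
\[
|z|^2|u_2(t,z)|\to c_\Omega|J(t)|,\qquad J(t)=\int_\Omega q\,\omega_2(t),\qquad q=\T-1/\overline{\T},
\]
with $c_\Omega>0$. In particular $J(0)=0$. Integrating by parts in \eqref{vort} gives
\[
|J'(0)|=\Big|\int(u_2^0\otimes u_2^0):\nabla\nabla^\perp q\Big|.
\]
The function $q$ is harmonic and not affine, so $\nabla\nabla^\perp q$ is symmetric, traceless, and nonzero at some point. If $u_2^0$ is a small, suitably rotated copy of $U$ centered at that point, then $J'(0)\ne0$. Hence $|u_2(t,z)|\ge ct|z|^{-2}$ for small $t$ and large $z$, while $\eps_0\le C|z|^{-\alpha}$. We take $\theta=2/\alpha$.

\smallskip
\emph{The singular flow.} Let $d=2$, and regard $\omega$ as a scalar. In polar coordinates $(r,\vartheta)$, the function $\sgn(\sin2\vartheta)-\frac4\pi\sin2\vartheta$ has no Fourier modes of order $2$. Hence $\Delta\psi=\sgn(x_1x_2)$ has a solution
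\[
\psi=\tfrac2\pi x_1x_2\log r+r^2f(\vartheta),\qquad f\in W^{2,\infty},
\]
that is odd in each variable. For a small $r_0$, fixed in the proof of (iii), let $u_1$ be the solution with $u_1^0(x)=r_0(\nabla^\perp(a\psi))(x/r_0)$. Its vorticity remains odd in each variable, and for $t\le t_0$ it equals $\sgn(x_1x_2)$ on $B_{r_0/4}(0)$.

More generally, let $u$ be a bounded velocity with the same symmetry, and suppose that $|\omega-\sgn(x_1x_2)|\le\delta$ on $B_{r_0/4}(0)$. The $j$th component of $u-\nabla^\perp\psi$ vanishes where $x_j=0$. Splitting this difference by means of $\B_{r_0/8}$ and $P_{r_0/8}$, we obtain on $B_{r_0/8}(0)$
\begin{equation}\label{hyp}
\Big|u^j(x)+(-1)^j\tfrac2\pi x_j\log\tfrac1{|x|}\Big|\le C_2\delta|x_j|\log\tfrac1{|x_j|}+C|x_j|,\qquad j=1,2.
\end{equation}
The constant $C_2$ is absolute.

\smallskip
\emph{Proof of {\rm(ii)}.} Fix $\delta\in(0,1)$ with $C_2\delta\le1/20$, and let $\eps\to0$. Let $u_2$ be the Yudovich solution with
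\[
\omega_2^0=(1-\delta\mathbf 1_{\{|x_1|<\eps\}})\,\omega_1^0.
\]
The Biot--Savart law gives $\eps_0\le C\eps\log(1/\eps)$. By symmetry it also gives $u_2^0=O(|x|^{-3})$ uniformly in $\eps$, so \eqref{Y} applies for every $p$.

For $t\le t_0$, the velocity $u_2$ satisfies \eqref{hyp}. Since $1/\pi-1/20>1/4$, for small $\eps$ we have
\begin{equation}\label{stretch}
u_2^1(t,x)/x_1\ge\tfrac14\log(1/\eps)\qquad\text{when }|x_1|\ge\eps\text{ and }|x|\le\eps^{1/2}.
\end{equation}

Let $r=\eps^{1-t/5}$, and consider a trajectory of $u_2$ that lies in $B_r(0)$ at time $t$. Near the origin $|u_2|\le C|x|\log(1/|x|)$. So if $t_0$ is small, the trajectory satisfies $|x|\le r^{e^{-Ct}}\le\eps^{1/2}$ throughout $[0,t]$. If it started with $|x_1|\ge\eps$, then \eqref{stretch} would give $|x_1|\ge\eps^{1-t/4}>r$ at time $t$, which is impossible. So it starts in the strip $|x_1|<\eps$, and therefore
\[
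(\omega_1-\omega_2)(t)=\delta\sgn(x_1x_2)\quad\text{on }B_r(0).
\]
Stokes' theorem on a quarter of this disk gives $\sup_{B_r(0)}|(u_1-u_2)(t)|\ge c\delta\eps^{1-t/5}$. For small $\eps$ this implies (ii).

\smallskip
\emph{Proof of {\rm(iii)}.} Let $s=2R/D$ if $p\ge2$, and $s=1$ if $p<2$. Let $u_2$ be the solution with
\[
u_2^0=u_1^0+V,\qquad V(x)=s^{-2/p}U\big((x-2Re_1)/s\big).
\]
Then $V=0$ on $B_R(0)$, and the norms of the data in \eqref{Y} are bounded uniformly in $R$. Moreover $\norm{V}_{L^2}\ge c$, and $R^{-3}\norm{V}_{L^2}^2$ is comparable to $R^{-\gamma}$. By \eqref{aniso}, the first component of $\int\kappa(-y):(V\otimes V)\,dy$ has modulus at least $cR^{-3}\norm{V}_{L^2}^2$.

Conservation of energy and \eqref{weak} give
\[
\frac12\frac d{dt}\norm{u_2-V}_{L^2}^2=-\int(u_2\cdot\nabla V)\cdot(u_2-V).
\]
Since $\norm{\nabla V}_{L^\infty}\le C$ and $\norm{u_1(t)}_{L^2}\le Cr_0^2$, it follows that
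\[
\norm{u_1(t)}_{L^2}+\norm{u_2(t)-V}_{L^2}\le C(r_0^2+t)\norm{V}_{L^2}.
\]
As $|\chi(y)\kappa(-y)|\le CR^{-3}$, the function $h$ in \eqref{hdef} satisfies
\[
\Big|h''(t)-\int\kappa(-y):(V\otimes V)\,dy\Big|\le C(r_0^2+t)R^{-3}\norm{V}_{L^2}^2.
\]
We fix $r_0$, and then $t_0$, small enough that the first component of $h''$ keeps one sign and has modulus at least $cR^{-\gamma}$. Then $ct^2R^{-\gamma}\le|h(t)|\le CR^{-\gamma}$.

By \eqref{hyp} with $\delta=0$, we have $u_1(t,0)=0$ and $|u_1(t,-h)|\ge\frac2\pi|h|\log(1/|h|)-C|h|$. Combining this with \eqref{transl} gives
\[
|(u_1-u_2)(t,0)|\ge ct^2R^{-\gamma}\log R-CR^{-\gamma},
\]
which proves (iii) for large $R$. \qed

\end{document}
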